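\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\dot{\mathbf U}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Spi}{\mathsf{Sp}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\calG}{\mathcal{G}}
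\newcommand{\calI}{\mathcal{I}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\mR}{\mathsf{m}_R}
\newcommand{\mL}{\mathsf{m}_L}
\newcommand{\sR}{\mathsf{s}_R}
\newcommand{\sL}{\mathsf{s}_L}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ot}{\otimes}
\newcommand{\ext}{{\textstyle\bigwedge\nolimits_q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{A short proof of mixed quantum skew Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Queffelec and Sartori which states that
the idempotented quantum group of $\gl_{r+s}$ generates all
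$U_q(\gl_{m|n})$--intertwiners between tensor products of exterior powers of the
vector representation and of its dual, and that their spider category
$\Spi(\beta)$ is a direct limit of doubled Schur algebras. We work in the
HOMFLY-PT skein category. The dual action comes from one recursion for the
antisymmetrizer, and a single PBW argument controls both fullness and
faithfulness. All orientations and all values of $\beta$ are treated together,
and we obtain a basis of every morphism space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Howe's dualities \cite{How} express the intertwiners of one classical group
through the action of a second one. They became relevant to knot theory after
Reshetikhin and Turaev \cite{RT} had built link invariants out of intertwiners
of quantum groups. Cautis, Kamnitzer and Morrison \cite{CKM} used the quantized
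skew duality to present the category of exterior powers of $\C_q^m$ by webs. In
their picture the tensor factors are the uprights of a ladder, and the
Chevalley generators of the dual quantum group are its rungs.

For $\gl_{m|n}$, and for the HOMFLY-PT polynomial, the dual of the vector
representation cannot be traded for an exterior power, so that downward
uprights are needed too. Queffelec and Sartori \cite{QS1,QS2} introduced for
this purpose the doubled Schur algebras $\U_q(\gl_\eta)_\beta$, attached to
sequences of signs $\eta$, and a spider category $\Spi(\beta)$ with duals. The
main theorem of \cite{QS2} is the resulting \emph{mixed} skew Howe duality.

Their proof first quantizes super skew Howe duality, and then uses it together
with the theorem of \cite{CKM} to study $\Spi(\beta)$ and its braiding. It
derives the commutation relations and twenty-four mixed Serre relations by web
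calculus, and compares different sequences $\eta$ through analogues of Lusztig's
symmetries. The last step, faithfulness, is sketched. We are not aware of
another proof.

\emph{The aim of this note} is to give a complete proof which needs none of
these steps. The categories involved are
\[
\U_q(\gl_\eta)_\beta \xrightarrow{\ \Phi_\eta\ } \W(\beta)\cong\Spi(\beta)
\xrightarrow{\ \RT\ } \Rep_{m|n},
\]
where the last arrow requires $\beta=d=m-n$. Here $\W(\beta)$ is the HOMFLY-PT
skein category with the images of the antisymmetrizers adjoined, which is ribbon
by construction, and $\Rep_{m|n}$ is the additive monoidal category of
$U_q(\gl_{m|n})$--modules generated by the $\ext^a\C_q^{m|n}$ and their duals.

\subsection*{Ladders in the skein category}

All the work goes into a statement in which no superalgebra appears.

\begin{maintheorem}[See theorem~\ref{thm:ff}]
For every $\eta$ and every $\beta$, the rungs define a fully faithful functor
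$\Phi_\eta\colon\U_q(\gl_\eta)_\beta\to\W(\beta)$. Each morphism space has an
explicit basis of PBW monomials.
\end{maintheorem}

The proof rests on two observations. First, a rung takes a strand out of one
upright and puts it into the next, and these two half-operations satisfy the
same identities on upward and on downward uprights (lemma~\ref{lem:upright}).
The relations of the quantum group follow with no distinction of cases.
Second, the factors of a PBW monomial can be reordered at will modulo lower
terms, so a monomial which takes more strands from an upright than it carries
is redundant (lemma~\ref{lem:span}). The remaining monomials avoid empty
uprights, which gives fullness. Their number is at most the dimension of the
skein module, which gives faithfulness.

\subsection*{The spider category and the duality}

From this we deduce both main theorems of \cite{QS2}. Parts (i) and (ii) below
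are Main Theorem~2 there, in the general form of its section~7, and part (iii)
is Main Theorem~1.

\begin{maintheorem}[Queffelec--Sartori; see theorem~\ref{thm:howe} and
corollaries~\ref{cor:limit} and~\ref{cor:kernel}]\leavevmode
\begin{enumerate}[\rm(i)]
\item For all $r,s\geq0$ and $N\in\Z$, the quantum group $U_q(\gl_{r+s})$ and
its idempotented form act by $U_q(\gl_{m|n})$--intertwiners on
\[
\bigoplus_{a_1+\dots+a_r-a_{r+1}-\dots-a_{r+s}=N}\
\bigotimes_{i\leq r}\ext^{a_i}\C_q^{m|n}\ot
\bigotimes_{i>r}\ext^{a_i}(\C_q^{m|n})^*,
\]
and the idempotented form gives the full centralizer. The same holds for any
order of the two kinds of factors.
\item For every $\beta$, the category $\Spi(\beta)$ is equivalent to the direct
limit of the $\U_q(\gl_\eta)_\beta$ for $\eta=(+^r,-^s)$ and $r,s\to\infty$.
\item The functor $\Spi(d)\to\Rep_{m|n}$ is full, and its kernel is generated
as a monoidal ideal by its upward part.
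\end{enumerate}
\end{maintheorem}

\subsection*{Relation to earlier work}

We quote only results which predate the mixed duality: Turaev's description of
the skein category, the double coset basis for Hecke algebras, the filtered PBW
theorem of De Concini and Kac and, in the last section, the ribbon structure and
Schur--Weyl duality for $U_q(\gl_{m|n})$.

Several ideas are borrowed. Factoring the dual generators into creation and
annihilation operators is classical \cite{How}; for quantum versions in the
unmixed case see \cite{Hay,Abo,DF}. Putting diagrams in ladder form comes from
\cite{CKM}. Adding empty uprights and removing them by the PBW theorem is the
strategy for fullness in \cite{QS2}, from which we also take the bending and
retract arguments of the last two sections. That $\Spi(\beta)$ is a partial
idempotent completion of the skein category is shown in \cite{QS2} and stressed
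by Brundan \cite{Bru}; we reprove it here. When all signs are $+$, bases indexed
by matrices and truncated PBW bases of the Schur algebra are due to
\cite{BLM} and \cite{DG}. What we add is the uniform
lemma~\ref{lem:upright}, the truncation for arbitrary signs, and their
combination.

\subsection*{Structure of the paper}

Section~\ref{sec:skein} recalls the skein category and defines $\W(\beta)$. In
section~\ref{sec:ladders} we construct $\Phi_\eta$, and in
section~\ref{sec:basis} we show that it is fully faithful.
Section~\ref{sec:spider} identifies $\W(\beta)$ with $\Spi(\beta)$, and
section~\ref{sec:howe} passes to representations.

\section{The skein category}\label{sec:skein}

\subsection{The parameters}

Let $\kk\supseteq\C$ be a field with two invertible elements $q$ and $q^\beta$,
where $q$ is not a root of unity. This includes $\beta\in\Z$ with $\kk=\C(q)$,
and generic $\beta$ with $\kk=\C(q,q^\beta)$. For $x,y\in\Z+\Z\beta$ the quantum
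numbers $[x]=(q^x-q^{-x})/(q-q^{-1})$ satisfy
\begin{equation}\label{eq:qnum}
q^{-y}[x]-q^{-x}[y]=[x-y].
\end{equation}
Categories are $\kk$--linear, and formal direct sums are tacitly adjoined.
Identity morphisms are written $1$, and diagrams are read upwards.

\subsection{Tangles}

Write $V$ and $V^*$ for an upward and a downward point, $c_{X,Y}$ for the
braiding of framed oriented tangles, and $c=c_{V,V}$. Caps and cups of either
orientation are denoted by $\ev$ and $\coev$, the planar rotation of $f$ by
$\pi$ is $f^*$, and $\tr$ stands for either of the two partial traces. The
\emph{skein category} $\Br(\beta)$, also called the quantized oriented Brauer
category, is the linearized category of framed oriented tangles modulo
\begin{equation}\label{eq:skein}
c-c^{-1}=q^{-1}-q,\qquad \tr(c^{\pm1})=q^{\mp\beta},\qquad
\ev\circ\coev=[\beta].
\end{equation}
Every crossing is a planar rotation of $c$ or of $c^{-1}$, and is called
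positive or negative accordingly. Note that $c_{V^*,V}$ is negative. For
$x,y\in\End(V\ot V)$ put
\begin{align*}
B(x,y)&=(1\ot\ev\ot1)(x\ot y^*)(1\ot\coev\ot1)\in\End(V\ot V^*),\\
B'(x,y)&=(1\ot\ev\ot1)(y^*\ot x)(1\ot\coev\ot1)\in\End(V^*\ot V).
\end{align*}
The second Reidemeister moves for antiparallel strands read
\begin{equation}\label{eq:R2}
B(c^{\pm1},c^{\mp1})=\coev\circ\ev,\qquad B'(c^{\pm1},c^{\mp1})=\coev\circ\ev.
\end{equation}
Let $\calH_a$ be the Hecke algebra, generated by $c_1,\dots,c_{a-1}$ subject to
the braid relations and $(c_i-q^{-1})(c_i+q)=0$.

\begin{theorem}[{Turaev \cite{Tur}, see also \cite[\S1]{Bru}}]\label{thm:turaev}
\leavevmode
\begin{enumerate}[\rm(i)]
\item As a strict pivotal category, $\Br(\beta)$ is generated by $V$ and an
invertible $c$, subject to the braid relation on $V^{\ot3}$, \eqref{eq:skein}
and \eqref{eq:R2}.
\item The natural map $\calH_a\to\End_{\Br(\beta)}(V^{\ot a})$ is an isomorphism.
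\end{enumerate}
\end{theorem}

Two symmetries of $\Br(\beta)$ preserve the signs of crossings: the reversal of
all orientations, and the \emph{flip}, that is, the rotation of space by $\pi$
about the vertical axis. The flip reverses tensor products.

\subsection{Antisymmetrizers}

Let $p_a\in\calH_a$ be the nonzero idempotent with $c_ip_a=p_ac_i=-q\,p_a$ for
all $i$. It is proportional to $\sum_{w\in S_a}(-q)^{\ell(w)}c_w$, and it
absorbs smaller antisymmetrizers on adjacent strands. Splitting the sum into
cosets gives
\begin{equation}\label{eq:rec}
[a+1]\,p_{a+1}=q^{-a}\sum_{j=0}^a(-q)^j\,c_{a-j+1}\cdots c_{a-1}c_a\,(p_a\ot1).
\end{equation}
This also holds with $q,c_i$ replaced by $q^{-1},c_i^{-1}$, since that
substitution preserves the Hecke relations and the condition defining $p_a$.
Multiplying on the left by $p_a\ot1$, respectively by $1\ot p_a$, and summing a
geometric series, we get
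\begin{align}
[a+1]\,p_{a+1}&=q^{\mp a}(p_a\ot1)-[a]\,(p_a\ot1)\,c_a^{\pm1}(p_a\ot1),
\label{eq:A}\\
[a+1]\,p_{a+1}&=(1\ot p_a)\bigl(q^{\mp1}[a]
+(-1)^a c_1^{\pm1}\cdots c_a^{\pm1}\bigr)(p_a\ot1).\label{eq:B}
\end{align}
The flip fixes $p_a$, and the reversal of orientations takes it to $p_a^*$. So
these formulas and their flips are valid on downward strands as well.

\subsection{The category \texorpdfstring{$\W(\beta)$}{W}}

\begin{definition}
Let $\W(\beta)$ be the full subcategory of the Karoubi envelope of $\Br(\beta)$
on the tensor words in $\Lambda^a=(V^{\ot a},p_a)$ and
$\Lambda^{a*}=(V^{*\ot a},p_a^*)$.
\end{definition}

Both $\Lambda^0$ and $\Lambda^{0*}$ are the unit, and we set
$\Lambda^a=\Lambda^{a*}=0$ for $a<0$. Words in $V$ and $V^*$ are called
\emph{thin}. Thus a word $X$ is a thin word $|X|$ with an idempotent $p_X$, and
$\Hom(X,Y)=p_Y\Hom(|X|,|Y|)\,p_X$.

The category $\W(\beta)$ inherits the ribbon structure of $\Br(\beta)$. We can
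therefore reorder tensor factors by the braiding, and use cups and caps to move
each downward factor from the source to the target or conversely. This
\emph{bending} identifies any morphism space with one between upward words. The
identification and its inverse consist in tensoring with identities and
composing with fixed morphisms, and they commute with ribbon functors.

\section{Graphical calculus for ladders}\label{sec:ladders}

\subsection{Uprights}

An \emph{upright} is one of the two families
\[
M_\lambda=\Lambda^{a},\ \lambda=a\quad(\text{sign }+),\qquad\qquad
M_\lambda=\Lambda^{a*},\ \lambda=\beta-a\quad(\text{sign }-).
\]
We call $\lambda$ the \emph{weight} and $a$ the \emph{label}, and say that the
upright is \emph{empty} if $a=0$. Define
$\mR\colon M_\lambda\ot V\to M_{\lambda+1}$ and
$\sR\colon M_\lambda\to M_{\lambda-1}\ot V$ by
\begin{align*}
\mR&=p_{a+1}, & \sR&=[a]\,p_a &&(\text{sign }+),\\
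\mR&=(1\ot\ev)(p_a^*\ot1), & \sR&=[a+1]\,(p_{a+1}^*\ot1)(1\ot\coev)
&&(\text{sign }-).
\end{align*}
They let a single strand enter or leave on the right. Their flips are
$\mL\colon V\ot M_\lambda\to M_{\lambda+1}$ and
$\sL\colon M_\lambda\to V\ot M_{\lambda-1}$. Put $\kappa_\lambda=(-1)^a$ for the
sign $+$ and $\kappa_\lambda=(-1)^{a+1}q^{-1}$ for the sign $-$. All we shall
need is that $\kappa_{\lambda+1}=-\kappa_\lambda\neq0$.

\begin{lemma}\label{lem:upright}
For either sign, the following identities and their flips hold, the upright
having weight $\lambda$ in the source:
\begin{enumerate}[\rm(a)]
\item $\mR\sR=[\lambda]$;
\item $\sR\mR+(\mR\ot1)(1\ot c)(\sR\ot1)=q^{-\lambda}$;
\item $\sL\mR-q^{-1}(1\ot\mR)(\sL\ot1)=\kappa_\lambda\,c_{M_\lambda,V}$;
\item $\mR(\mR\ot1)(1\ot c)=-q\,\mR(\mR\ot1)$ and
$(c\ot1)(1\ot\sL)\sL=-q\,(1\ot\sL)\sL$;
\item $\mL(1\ot\mR)=\mR(\mL\ot1)$ and $(1\ot\sR)\sL=(\sL\ot1)\sR$.
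\end{enumerate}
\end{lemma}

\begin{proof}
In (d) and (e) the largest antisymmetrizer absorbs the others. The two sides of
(e) then coincide. In (d) the crossing meets this antisymmetrizer, after
sliding along two nested caps or cups if the sign is $-$, and gives $-q$.

For the sign $+$, (a) is clear, while (b) and (c) are \eqref{eq:A} and
\eqref{eq:B} with the upper signs. For the sign $-$ we bend the same two
formulas.

(a) The map $\mR\sR$ is the right partial trace of $[a+1]p_{a+1}^*$. By
\eqref{eq:A} and \eqref{eq:skein} it equals
$q^{-a}[\beta]-[a]q^{-\beta}=[\beta-a]$.

(b) The second summand is
$(1\ot\ev\ot1)([a+1]p_{a+1}^*\ot c)(1\ot\coev\ot1)$. By \eqref{eq:A} with the
lower signs it equals
\[
q^a\,p_a^*\ot\tr(c)-[a]\,(p_a^*\ot1)\bigl(1\ot B'(c,c^{-1})\bigr)(p_a^*\ot1),
\]
which is $q^{a-\beta}-\sR\mR$ by \eqref{eq:skein} and \eqref{eq:R2}.

(c) The map $(1\ot\mR)(\sL\ot1)$ is $[a+1]p_{a+1}^*$ with its lower left leg
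bent up and its upper right leg bent down. The flip of \eqref{eq:B} with the
lower signs reads, on downward strands,
\[
[a+1]\,p_{a+1}^*=(p_a^*\ot1)\bigl(q[a]+(-1)^ac_a^{-1}\cdots c_1^{-1}\bigr)
(1\ot p_a^*).
\]
After bending, the first term becomes $q\,\sL\mR$. In the second, an upward
strand passes $\Lambda^{a*}$ from right to left through negative crossings, so
this term becomes $(-1)^ac_{M_\lambda,V}$. Solving for $\sL\mR$ gives (c).
\end{proof}

\subsection{Rungs}

Fix $\eta\in\{+,-\}^k$ and place side by side $k$ uprights with these signs. Let
$\sfP_\eta$ be the set of sequences of weights
$\lambda=(\lambda_1,\dots,\lambda_k)$ whose labels are all non-negative, and put
$M_\lambda=M_{\lambda_1}\ot\dots\ot M_{\lambda_k}$. Write
$\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, where the $\varepsilon_i$ are the
coordinate vectors.

\begin{definition}[\cite{QS1,QS2}]
The \emph{doubled Schur algebra} $\U_q(\gl_\eta)_\beta$ is the category with
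objects $\one_\lambda$ for $\lambda\in\sfP_\eta$, generated by
$E_i\colon\one_\lambda\to\one_{\lambda+\alpha_i}$ and
$F_i\colon\one_\lambda\to\one_{\lambda-\alpha_i}$ for $1\le i<k$, where
$\one_\mu=0$ if $\mu\notin\sfP_\eta$. The relations are
\begin{align}
(E_iF_j-F_jE_i)\one_\lambda&=\delta_{ij}[\lambda_i-\lambda_{i+1}]\one_\lambda,
\label{eq:EF}\\
E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2&=0\qquad(|i-j|=1),\label{eq:serre}\\
E_iE_j-E_jE_i&=0\qquad(|i-j|>1),\notag
\end{align}
together with the last two for the $F_i$.
\end{definition}

On the uprights $i$ and $i+1$ define the \emph{rungs}
\[
\sfE_i=(\mR\ot1)(1\ot\sL),\qquad \sfF_i=(1\ot\mL)(\sR\ot1),
\]
which are exchanged by the flip. More generally, if $i<j$ and $Y$ is the product
of the uprights strictly between $i$ and $j$, define the \emph{long rung}
\[
\sfR_{ij}=(\mR\ot1_Y\ot1)(1\ot c_{Y,V}\ot1)(1\ot1_Y\ot\sL),
\]
and define $\sfR_{ji}$ by the flipped formula. Then $\sfR_{i,i+1}=\sfE_i$, and
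lemma~\ref{lem:upright}(c) on the upright $i+1$ gives, on $M_\lambda$,
\begin{equation}\label{eq:long}
\sfE_i\,\sfR_{i+1,j}-q^{-1}\sfR_{i+1,j}\,\sfE_i=\kappa_{\lambda_{i+1}}\sfR_{ij}
\qquad(j>i+1).
\end{equation}

\begin{prop}\label{prop:functor}
There is a functor $\Phi_\eta\colon\U_q(\gl_\eta)_\beta\to\W(\beta)$ with
$\one_\lambda\mapsto M_\lambda$, $E_i\mapsto\sfE_i$ and $F_i\mapsto\sfF_i$. Its
image contains all long rungs.
\end{prop}

\begin{proof}
Rungs on disjoint pairs of uprights commute, and \eqref{eq:EF} for $|i-j|=1$ is
lemma~\ref{lem:upright}(e) on the shared upright. For $i=j$ we may take $k=2$.
Put $T=(\mR\ot\mL)(1\ot c\ot1)(\sR\ot\sL)$. Applying (b) to one upright and (a)
to the other gives
\[
\sfE_1\sfF_1=q^{-\lambda_2}[\lambda_1]-T,\qquad
\sfF_1\sfE_1=q^{-\lambda_1}[\lambda_2]-T.
\]
The difference is $[\lambda_1-\lambda_2]$ by \eqref{eq:qnum}.

For \eqref{eq:serre} we may take $k=3$. On the middle upright, of weight $\nu$,
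naturality of the braiding gives
\begin{align*}
(1\ot\sL)\,c_{M_\nu,V}&=(c\ot1)(1\ot c_{M_{\nu-1},V})(\sL\ot1),\\
c_{M_{\nu+1},V}(\mR\ot1)&=(1\ot\mR)(c_{M_\nu,V}\ot1)(1\ot c).
\end{align*}
So $\sfE_1\sfR_{13}$ is $\sfR_{13}\sfE_1$ with an extra $c$ on the two strands
entering the first upright, and $\sfR_{13}\sfE_2$ is $\sfE_2\sfR_{13}$ with an
extra $c$ on the two strands leaving the third. By (d),
\[
\sfE_1\sfR_{13}=-q\,\sfR_{13}\sfE_1,\qquad
\sfR_{13}\sfE_2=-q\,\sfE_2\sfR_{13}.
\]
By \eqref{eq:long}, $Z=\sfE_1\sfE_2-q^{-1}\sfE_2\sfE_1$ equals
$\kappa_\nu\sfR_{13}$. Both $\sfE_1$ and $\sfE_2$ change $\nu$ by one, and hence
change the sign of $\kappa_\nu$. Therefore $\sfE_1Z=qZ\sfE_1$ and
$Z\sfE_2=q\sfE_2Z$, and these are the two Serre relations. The flip gives those
for the $\sfF_i$. The last claim follows by induction from \eqref{eq:long} and
its flip.
\end{proof}

\section{A basis of the doubled Schur algebra}\label{sec:basis}

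Throughout this section $\lambda,\mu\in\sfP_\eta$ have labels $(a_j)$ and
$(b_j)$. Let $\Mat(\lambda,\mu)$ be the set of $k\times k$ matrices of
non-negative integers whose $j$-th column and $j$-th row have the respective
sums $a_j$ and $b_j$ if $\eta_j=+$, and $b_j$ and $a_j$ if $\eta_j=-$.

\begin{lemma}\label{lem:dim}
We have $\dim\Hom_{\W(\beta)}(M_\lambda,M_\mu)=|\Mat(\lambda,\mu)|$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\rho$ be the sequences of prescribed column and row sums.
Bending identifies our space with $\Hom(X,Y)$ for
$X=\bigotimes_j\Lambda^{\gamma_j}$ and $Y=\bigotimes_j\Lambda^{\rho_j}$. Both
sides of the formula vanish unless $\gamma$ and $\rho$ have the same sum $h$. In
that case $\Hom(X,Y)=p_Y\calH_h\,p_X$ by theorem~\ref{thm:turaev}(ii). This space
has a basis indexed by the double cosets $S_\rho\backslash S_h/S_\gamma$ of the
Young subgroups \cite{DJ}, that is, by $\Mat(\lambda,\mu)$.
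\end{proof}

\subsection{A spanning set}

Let $U=U_q(\mathfrak{sl}_k)$, with Cartan part $U^0$. For $i\neq j$ let
$E_{ij}\in U$ be the root vector of weight $\varepsilon_i-\varepsilon_j$ attached
to the reduced word $s_1(s_2s_1)(s_3s_2s_1)\cdots$. With this choice, $E_{ij}$ is
a polynomial in the $E_l$ or in the $F_l$ with $l<\max(i,j)$. For a family
$A=(A_{ij})_{i\neq j}$ of non-negative integers, let $E^A=\prod E_{ij}^{A_{ij}}$
be the ordered PBW monomial. De Concini and Kac filter $U$ so that the root
vectors commute up to powers of $q$ in the associated graded algebra. We use
their result in the following form.

\begin{theorem}[{\cite[\S1.7]{DK}}]\label{thm:DK}
We have $U=\bigoplus_AE^AU^0$. There is a well-ordering of the families $A$ such
that the product of the factors of $E^A$, taken in any order, lies in
$\kk^\times E^A+\sum_{A'<A}E^{A'}U^0$.
\end{theorem}

Put $\col_j(A)=\sum_{i\ne j}A_{ij}$ and $\row_j(A)=\sum_{i\ne j}A_{ji}$. We call
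$A$, and the monomial $E^A\one_\lambda$, \emph{admissible} if
\begin{equation}\label{eq:adm}
\col_j(A)\le a_j\ \text{ whenever }\eta_j=+,\qquad
\row_j(A)\le a_j\ \text{ whenever }\eta_j=-.
\end{equation}

\begin{lemma}\label{lem:span}
The admissible monomials of weight $\mu-\lambda$ span
$\Hom(\one_\lambda,\one_\mu)$, and there are at most $|\Mat(\lambda,\mu)|$ of
them. If $a_j=b_j=0$, none of them has a factor $E_{ij}$ or $E_{ji}$.
\end{lemma}

\begin{proof}
The space $\bigoplus_\nu\Hom(\one_\lambda,\one_\nu)$ is a $U$--module generated
by $\one_\lambda$, where $K_i$ acts on the summand $\nu$ by
$q^{\nu_i-\nu_{i+1}}$. Hence it is spanned by the $E^A\one_\lambda$. Suppose that
\eqref{eq:adm} fails at $j$. Move to the right end of $E^A$ all factors $E_{ij}$
if $\eta_j=+$, and all factors $E_{ji}$ if $\eta_j=-$. Each of them lowers the
$j$-th label by one, and there are more than $a_j$ of them, so the reordered
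product kills $\one_\lambda$. By theorem~\ref{thm:DK}, $E^A\one_\lambda$ is a
combination of the $E^{A'}\one_\lambda$ with $A'<A$. The first claim follows by
induction.

Now let $A$ be admissible of weight $\mu-\lambda$, so that
$\row_j(A)-\col_j(A)=\eta_j(b_j-a_j)$. Complete it to a matrix by setting
$A_{jj}=a_j-\col_j(A)$ if $\eta_j=+$, and $A_{jj}=a_j-\row_j(A)$ if $\eta_j=-$.
This matrix lies in $\Mat(\lambda,\mu)$, which implies the other two claims.
\end{proof}

\subsection{Tangles as ladders}

Given enough room, every tangle can be drawn on a ladder. Let $\eta'$ be $\eta$
followed by $L$ \emph{blocks} $(+,-)$, and regard $\lambda$ and $\mu$ as elements
of $\sfP_{\eta'}$ by leaving the new uprights empty.

\begin{lemma}\label{lem:room}
Any $f\colon M_\lambda\to M_\mu$ lies in
$\Phi_{\eta'}(\Hom(\one_\lambda,\one_\mu))$ for all large $L$.
\end{lemma}

\begin{proof}
By linearity, let $f=p_{M_\mu}D\,p_{M_\lambda}$, where $D$ is a composite of
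slices, each containing a single cup, cap or upward crossing. Take $L$ at least
the length of every thin word which occurs. A \emph{placement} of a thin word is
an element of $\sfP_{\eta'}$ obtained by putting its letters, in order, into
distinct blocks, each on the upright of the right sign. All other uprights stay
empty. Below we use long rungs only across empty uprights, where they involve no
crossing. They are in the image by proposition~\ref{prop:functor}.

A long rung moves a letter to a neighbouring empty block, and is the identity as
a tangle. So the identity between any two placements of a word is in the image.
A cup or a cap is one long rung between uprights of opposite signs, and an upward
crossing of the letters on the uprights $i$ and $j$ is
$c^{\pm1}=q^{\mp1}-[2]p_2=q^{\mp1}-\sfR_{ji}\sfR_{ij}$. Hence $D$ is in the
image, for any placements of its source and target.

Finally, move the strands of $M_\lambda$ into the blocks one at a time, starting
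with the rightmost and sending the $u$-th strand to the $u$-th block. Each step
is a long rung, equal to a nonzero multiple of some $p_a$ or $p_a^*$. The
composite is a nonzero multiple of $p_{M_\lambda}\colon M_\lambda\to|M_\lambda|$.
The opposite procedure gives $p_{M_\mu}\colon|M_\mu|\to M_\mu$.
\end{proof}

We can now put the three lemmas together.

\begin{theorem}\label{thm:ff}
The functor $\Phi_\eta$ is fully faithful, and the admissible monomials of
weight $\mu-\lambda$ form a basis of $\Hom(\one_\lambda,\one_\mu)$.
\end{theorem}

\begin{proof}
By lemmas~\ref{lem:room} and~\ref{lem:span}, any $f\colon M_\lambda\to M_\mu$ is
a combination of images of admissible monomials for some $\eta'$. The new
uprights are empty in both $\lambda$ and $\mu$, so these monomials only contain
$E_{ij}$ with $i,j\le k$. Thus $f$ is in the image of $\Phi_\eta$. Now
$\Hom(\one_\lambda,\one_\mu)$ is spanned by at most $|\Mat(\lambda,\mu)|$
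monomials, and by lemma~\ref{lem:dim} it surjects onto a space of exactly this
dimension. Both claims follow.
\end{proof}

\begin{example}
For $\eta=(+,-)$ and $\lambda=\mu=(a,\beta-b)$ we obtain the basis
$F^jE^j\one_\lambda$, $0\le j\le\min(a,b)$, of
$\End(\Lambda^a\ot\Lambda^{b*})$, whatever the value of $\beta$.
\end{example}

\section{The category \texorpdfstring{$\Spi(\beta)$}{Sp}}\label{sec:spider}

\subsection{Generators and relations}

We recall the definitions of \cite{CKM} and \cite[\S\S5--6]{QS2}. The monoidal
category $\Spi^+$ is generated by objects $a\geq0$, with $0$ the unit, and by
rungs $\sfE^{(r)}\colon a\ot b\to(a+r)\ot(b-r)$ and
$\sfF^{(r)}\colon a\ot b\to(a-r)\ot(b+r)$. The relations say that the rungs on
$k$ adjacent uprights satisfy the relations of the divided powers $E_i^r/[r]!$
and $F_i^r/[r]!$ in $\U_q(\gl_{(+^k)})_\beta$, and that
\begin{equation}\label{eq:slide}
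\sfE^{(r)}\colon0\ot r\to r\ot0\quad\text{and}\quad
\sfF^{(r)}\colon r\ot0\to0\ot r\quad\text{are the identity of $r$.}
\end{equation}
Let $e$ be the endomorphism $\sfF\sfE$ of the object $1\ot1$. To obtain
$\Spi(\beta)$, one adjoins a two-sided dual $a^*$ of each $a$ and requires the
left and right duals of each rung to agree, which gives a strict pivotal
category. Then one imposes, for the cups and caps labelled $1$,
\begin{equation}\label{eq:sp}
\begin{gathered}
\ev\circ\coev=[\beta],\qquad \tr(e)=[\beta-1],\\
\coev\circ\ev-B(e,e)=[2-\beta],\qquad \coev\circ\ev-B'(e,e)=[2-\beta].
\end{gathered}
\end{equation}

\subsection{Comparison with the skein category}

\begin{prop}\label{prop:spider}
There is an isomorphism of pivotal categories
$\calG\colon\Spi(\beta)\to\W(\beta)$ which sends $a$ to $\Lambda^a$ and rungs to
rungs. It restricts to an isomorphism from $\Spi^+$ onto the full subcategory of
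upward words.
\end{prop}

\begin{proof}
We begin with $\Spi^+$. In $\W(\beta)$ we have $\sfE^r=[r]!\,p_r$ on
$\Lambda^0\ot\Lambda^r$, and likewise for $\sfF$. So
proposition~\ref{prop:functor} gives a monoidal functor
$\calG\colon\Spi^+\to\W(\beta)$ through which every $\Phi_{(+^k)}$ factors. Each
morphism of $\Spi^+$ comes from $\U_q(\gl_{(+^k)})_\beta$ for large $k$: pad all
objects occurring in it with zeros to length $k$, and use \eqref{eq:slide} to
move the zeros where the next rung requires them. By theorem~\ref{thm:ff},
$\calG$ is fully faithful on $\Spi^+$. In particular, as $\calG(e)=[2]p_2$, the
elements $c^{\pm1}=q^{\mp1}-e$ of $\Spi^+$ are mutually inverse and satisfy the
Hecke relations.

Next we compare the relations involving duals. If circles have the value
$[\beta]$, then $\tr(c^{\pm1})=q^{\mp1}[\beta]-\tr(e)$, and this equals
$q^{\mp\beta}$ exactly when $\tr(e)=[\beta-1]$. In that case
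\[
B(c^{\pm1},c^{\mp1})=[\beta]-[2][\beta-1]+B(e,e)=[2-\beta]+B(e,e),
\]
and similarly for $B'$. So \eqref{eq:sp} is equivalent to \eqref{eq:skein} and
\eqref{eq:R2}. Consequently $\calG$ extends to a pivotal functor on
$\Spi(\beta)$, and theorem~\ref{thm:turaev}(i) provides a pivotal functor
$\calI\colon\Br(\beta)\to\Spi(\beta)$ such that $\calG\calI$ is the inclusion of
$\Br(\beta)$ in $\W(\beta)$.

By the first paragraph, $p_a$ gives morphisms $\iota_a\colon a\to1^{\ot a}$ and
$\pi_a\colon1^{\ot a}\to a$ of $\Spi^+$ with $\pi_a\iota_a=1$ and
$\iota_a\pi_a=p_a$. Taking duals and tensor products, we make every word $x$ of
$\Spi(\beta)$ a retract of a thin word, through maps $\iota_x$ and $\pi_x$.
Consider the morphisms $f\colon x\to y$ for which $\iota_yf\pi_x$ is in the image
of $\calI$. They are closed under linear combinations, composition and tensor
product. They include the morphisms of $\Spi^+$, for which $\iota_yf\pi_x$ lies
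in a Hecke algebra. They also include the identities, cups and caps with any
label $a$, which become $a$ parallel thin strands carrying $p_a$. So they are all
the morphisms, and $\calI$ is full.

Since $\calG\calI$ is fully faithful, $\calG$ is fully faithful on thin words,
and hence on their retracts. It is bijective on objects.
\end{proof}

The downward merges and splits of $\Spi(\beta)$ are the duals of the upward
ones, and $\calG$ sends them to $[a]p_a^*$ and $p_a^*$ respectively. Hence
$\calG^{-1}\Phi_\eta$ sends $E_i$ and $F_i$ to the one-rung webs, for all
orientations, and is the functor considered in \cite[\S7]{QS2}.

\begin{corollary}\label{cor:limit}
The functors $\calG^{-1}\Phi_\eta\colon\U_q(\gl_\eta)_\beta\to\Spi(\beta)$ are
fully faithful, and they induce an equivalence
$\varinjlim_{r,s}\U_q(\gl_{(+^r,-^s)})_\beta\simeq\Spi(\beta)$.
\end{corollary}

\begin{proof}
The transition functors add an empty upright at the left or right end, so they
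are compatible with the $\Phi_\eta$. The induced functor is fully faithful by
theorem~\ref{thm:ff}. It is essentially surjective because the braiding of
$\W(\beta)$ moves the upward factors of any word to the left.
\end{proof}

\section{Mixed skew Howe duality}\label{sec:howe}

Let now $\kk=\C(q)$ and $\beta=d=m-n$. We use two standard facts about
$U_q(\gl_{m|n})$.
\begin{enumerate}[(R1)]
\item Its finite-dimensional weight modules form a ribbon category, normalized
so that the vector representation $\C_q^{m|n}$ satisfies \eqref{eq:skein}; see
\cite{GP,LZZ}, and \cite[\S3]{QS2} for these conventions.
\item The resulting map
$\calH_a\to\End_{U_q(\gl_{m|n})}((\C_q^{m|n})^{\ot a})$ is surjective
\cite{Mit}.
\end{enumerate}
By (R1) the Reshetikhin--Turaev functor is defined on $\Br(d)$, and so on its
Karoubi envelope. The kernel of $p_a$ on $(\C_q^{m|n})^{\ot a}$ is the sum of the
$q^{-1}$--eigenspaces of the $c_i$, and the quotient by this sum is by definition
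$\ext^a\C_q^{m|n}$. The same applies to the dual. We obtain a ribbon functor
$\RT\colon\W(d)\to\Rep_{m|n}$ with
\[
\RT(\Lambda^a)=\ext^a\C_q^{m|n},\qquad
\RT(\Lambda^{a*})=\ext^a(\C_q^{m|n})^*\cong\bigl(\ext^a\C_q^{m|n}\bigr)^*.
\]

\begin{lemma}[See also \cite{QS2,LZZ}]\label{lem:RT}
The functor $\RT$ is full.
\end{lemma}

\begin{proof}
By bending it suffices to treat upward words, and these are retracts of tensor
powers of $V$. Different tensor powers of $\C_q^{m|n}$ have no weight in common,
so there are no nonzero maps between them. For equal powers use (R2).
\end{proof}

For $N\in\Z$ let $W_{\eta,N}=\bigoplus\RT(M_\lambda)$, the sum running over the
$\lambda\in\sfP_\eta$ whose labels satisfy $\sum_j\eta_ja_j=N$. (The index $N$ of
\cite{QS2} differs from ours by a constant.) The sum may be infinite. As usual
for idempotented algebras, its \emph{centralizer} means the direct sum of the
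spaces of intertwiners between its summands.

\begin{theorem}[Mixed skew Howe duality]\label{thm:howe}
For all $m,n,N$ and $\eta\in\{+,-\}^k$, both $\U_q(\gl_\eta)_d$ and $U_q(\gl_k)$
act on $W_{\eta,N}$ by $U_q(\gl_{m|n})$--intertwiners. The image of
$\U_q(\gl_\eta)_d$ is the full centralizer of $U_q(\gl_{m|n})$.
\end{theorem}

\begin{proof}
Rungs preserve $\sum_j\eta_ja_j$, so $\RT\circ\Phi_\eta$ defines the first
action. The second is obtained by letting the Cartan part act on
$\RT(M_\lambda)$ with the weight $\lambda\in\Z^k$. The functor
$\RT\circ\Phi_\eta$ is full by theorem~\ref{thm:ff} and lemma~\ref{lem:RT}.
\end{proof}

\begin{corollary}\label{cor:kernel}
The functor $\calG_{m|n}=\RT\circ\calG\colon\Spi(d)\to\Rep_{m|n}$ is full. If
$\calI_{m|n}$ is its kernel on $\Spi^+$, and $(\calI_{m|n})$ is the monoidal
ideal which this generates, then $\Spi(d)/(\calI_{m|n})\to\Rep_{m|n}$ is an
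equivalence.
\end{corollary}

\begin{proof}
Identify $\Spi(d)$ with $\W(d)$ by proposition~\ref{prop:spider}. The functor is
essentially surjective by definition, and full by lemma~\ref{lem:RT}. If $f$ is
in the kernel, then bending it gives an element of $\calI_{m|n}$, and bending
back shows that $f\in(\calI_{m|n})$.
\end{proof}

\begin{remark}
In \cite{QS2} the functor $\calG_{m|n}$ is constructed from unmixed super skew
Howe duality. It also restricts to the Reshetikhin--Turaev functor on thin words.
As every word is a retract of a thin one, it is isomorphic to ours, and so the
action in theorem~\ref{thm:howe} is the one defined there.
\end{remark}

\end{document}
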